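\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\DP}{\operatorname{DP}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\mcT}{\mathcal{T}}

\title{Planar Length-Constrained Minimum Spanning Trees\\ by Repeated Radius Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Length-constrained minimum spanning tree (MST) asks for a lightest spanning tree in which every
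vertex is within length $h$ of a given root. Hershkowitz and Huang showed that in planar graphs the
problem has an $O(\log^{1+\eps} n)$-approximation running in time $\poly(n)\cdot n^{O(1/\eps^2)}$,
provided that lengths up to $(1+\eps)h$ are allowed.

We give a short proof of their theorem, with the better ratio $O(\log n\log\log n)$ and the better
running time $n^{O(1/\eps)}$. Their proof develops planar separators and divisions that are both
short and light. We instead take ordinary separators from a spanning tree that has already been
paid for, and use them to reduce the radius of that tree from $D$ to $h+\eps D$ at an extra weight
of $O(\log n)$ times the optimum. Doing so $O(\log\log n)$ times proves the theorem.
\end{abstract}

\section{Introduction}
A minimum spanning tree connects a network as cheaply as possible, but it may leave some vertices
very far from others. \textbf{Length-constrained MST} rules this out. Its input is an $n$-vertex
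graph $G=(V,E)$ with weights $w:E\to\mathbb{Z}_{\ge0}$, lengths $l:E\to\mathbb{Z}_{\ge0}$, a root
$r$ and an integer $h\ge1$. The \textbf{radius} of a spanning tree is the largest length of a path
in it starting at $r$, and the task is to find a spanning tree of radius at most $h$ and minimum
weight $\OPT$. An $\alpha$-approximation with \textbf{length slack} $s$ returns a spanning tree of
weight at most $\alpha\cdot\OPT$ and radius at most $sh$.

In general graphs, a simple matching algorithm of Marathe et al.\ \cite{MRS98} achieves ratio
$O(\log n)$ with slack $O(\log n)$. For planar graphs, Hershkowitz and Huang \cite{HH25} brought
the slack down to $1+\eps$ while keeping the ratio at $O(\log^{1+\eps}n)$. They do so by building a
length-constrained theory of planar separators, divisions and division hierarchies. This suggests
the following question.
\begin{quote}\centering
\textit{Do ordinary planar separators already suffice for a near-logarithmic ratio with length slack
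$1+\eps$?}
\end{quote}

\subsection{Our Contributions}
We show that they do.
\begin{tcolorbox}
\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, length-constrained MST in planar graphs has a deterministic
$O(\log n\log\log n)$-approximation with length slack $1+\eps$ that runs in time $n^{O(1/\eps)}$.
The hidden constants do not depend on $\eps$.
\end{theorem}
\end{tcolorbox}
\noindent For fixed $\eps>0$ we have $\log\log n=O(\log^\eps n)$, and for $\eps>1$ one may run the
algorithm with $\eps=1$. So Theorem~\ref{thm:main} implies the main theorem of \cite{HH25}: ratio
$O(\log^{1+\eps}n)$ and slack $1+\eps$ in time $\poly(n)\cdot n^{O(1/\eps^2)}$, for every constant
$\eps>0$.

The only results we use without proof are the Lipton--Tarjan separator lemma, the Dreyfus--Wagner
algorithm, and polynomial-time algorithms for shortest paths and weighted matching. We need no
mixture metric, length-constrained separators, $\alpha$-divisions, boundary flattening or
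approximation algorithm for directed Steiner tree, and we never have to bound the weight of a
separator. The Steiner tree, integrality gap and hardness results of \cite{HH25} are not treated
here.

\subsection{Overview and Intuition}

\paragraph{What We Keep.} We follow \cite{HH25} in the way separators are used once they are
available. One guesses approximate root distances at a few points of each separator, connects each
separator to its parent by a Steiner tree that meets the guesses, and selects the guesses by dynamic
programming. Each of the $O(\log n)$ levels of separators is charged to the optimum once.

\paragraph{Separators That Are Already Paid For.} The solution travels along the separators, so they
must be short and light, and each region must be bounded by only a few of them. Arranging all this
at once is most of the work in \cite{HH25}. Suppose instead that we already own a spanning tree $T$,
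of some radius $D$. The classical separators made of root paths of $T$ then cost nothing, and a
standard recursion keeps $O(1)$ such paths around every region.

\paragraph{Making Progress Instead of Finishing.} These paths have length up to $D$, which may be much
more than $h$. With $k$ portals on each path we lose $O(D/k)$ in length per level, so the new tree
has radius $h+O(D\log n/k)$. We can afford only $k=O(\log n/\eps)$, which gives radius $h+\eps D$.
This falls short of $(1+\eps)h$, but the new tree can serve as $T$ in another round. Starting from
the tree of \cite{MRS98}, for which $D=O(h\log n)$, we need only $O(\log\log n)$ rounds.

\paragraph{Why a Round Takes Polynomial Time.} Each Steiner instance has $O(k)$ terminals, so it can
be solved exactly in time $2^{O(k)}\poly(n)$. Moreover, when edges are added to $T$, every vertex
gets at least as much closer to $r$ as its parent does. We therefore guess these \emph{savings}.
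They are monotone along root paths, which leaves $2^{O(k)}$ guesses rather than $k^{O(k)}$.

\subsection{Additional Related Work}

\paragraph{Length-Constrained Trees.} Figure~\ref{fig:related} lists the closest results. Friggstad
and Mousavi \cite{FM23} used root-path separators to approximate planar directed Steiner tree.
Chekuri and Jain \cite{CJ26} and Hershkowitz, Huang, Jain and Korimilli \cite{HHJK26} study
length-constrained problems in planar digraphs. The latter work obtains slack $1+\eps$ in time
$\poly(n,1/\eps)$ and is competitive with a linear program, but its ratio is $O(\log^2n/\eps)$. We
know of no earlier proof of the ratio $O(\log^{1+\eps}n)$ with slack $1+\eps$ other than that of
\cite{HH25}.

\begin{figure}[H]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}
\hline
Ratio & Slack & Time & Graphs & Reference\\ \hline
$O(\log n)$ & $O(\log n)$ & $\poly(n)$ & General & \cite{MRS98}\\ \hline
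$O(\log n)$ & $O(\log n)$ & $\poly(n)$ & Planar, directed & \cite{CJ26}\\ \hline
$O(\log^2 n/\eps)$ & $1+\eps$ & $\poly(n,1/\eps)$ & Planar, directed & \cite{HHJK26}\\ \hline
$O(\log^{1+\eps} n)$ & $1+\eps$ & $\poly(n)\cdot n^{O(1/\eps^2)}$ & Planar & \cite{HH25}\\ \hline
$O(\log n\log\log n)$ & $1+\eps$ & $n^{O(1/\eps)}$ & Planar & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Bicriteria approximations for length-constrained MST.}\label{fig:related}
\end{figure}

\paragraph{Origins of the Tools.} Recursive decompositions with $O(1)$ root paths around each region,
and portals on those paths, appear in the work of Thorup \cite{Tho04}. Our count of guesses is a
version of the known fact that there are few rounded Lipschitz functions on a path; Cohen-Addad,
Pilipczuk and Pilipczuk \cite{CPP19} use that fact in a planar dynamic program for facility
location. Rounding lengths and expanding a graph in time are standard for constrained paths and
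trees \cite{Has92,HH25}. Le et al.\ \cite{LST25} also improve a planar network in rounds, though by
different means and in the opposite direction: they give up stretch to save weight. What is new here
is the radius reduction step (Lemma~\ref{lem:reduce}) and its repeated use.

\section{Preliminaries}

\paragraph{The Instance.} Let $G$ be planar with $n\ge2$ and put $L:=\lceil\log_2n\rceil$. We assume
that the instance is feasible and fix an optimal tree $T^*$. Edges longer than $h$ are useless and we
delete them, so every spanning tree has radius at most $nh$. Running times count arithmetic
operations.

\paragraph{Graphs and Distances.} We identify a subgraph with its edge set. Distances always refer to
lengths, and $d_H(u,v)$ is the distance in the subgraph $H$. A connected spanning subgraph can be
replaced by a shortest path tree from $r$ without changing distances from $r$ or increasing the
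weight. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$.

\paragraph{Root Paths.} Let $T$ be a spanning tree rooted at $r$. A \emph{root path} is the vertex set
of a path of $T$ starting at $r$. For $X\subseteq V$, let $T[X]$ be the union of the root paths ending
in $X$. A vertex set is \emph{closed} if it contains all ancestors of its members, so $T[X]$ is the
smallest closed set containing $X$. A nonempty closed set meets every root path in a root path.

\paragraph{Two Classical Results.}
\begin{theorem}[Root-Path Separator; \cite{LT79}, in the form of \cite{Tho04}]\label{thm:sep}
Given a planar graph $G$, any rooted spanning tree $T$ of $G$ and nonnegative vertex weights, one can
find in polynomial time a set $X$ of at most three vertices such that every component of $G-T[X]$
has at most half of the total vertex weight.
\end{theorem}

\begin{theorem}[Few Terminals; \cite{DW71}, see \cite{GNS11} for digraphs]\label{thm:dw}
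Given an $m$-vertex digraph with nonnegative arc weights, a source and $t$ terminals, one can find in
time $3^t\poly(m)$ a minimum-weight arc set containing a path from the source to every terminal, or
report that there is none.
\end{theorem}

\noindent We use the second theorem in the following form.

\begin{lemma}[Meeting Deadlines]\label{lem:deadline}
Let $P,Q\subseteq V$, $f:P\to\{0,\dots,B\}$ and $g:Q\to\{0,\dots,B\}$. For any nonnegative edge
weights, one can find in time $3^{|Q|}\poly(n,B)$ a minimum-weight set $F\subseteq E$ such that every
$q\in Q$ has some $p\in P$ with $f(p)+d_F(p,q)\le g(q)$, or report that there is none.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:dw} to the following digraph on $V\times\{0,\dots,B\}$ plus a source $\rho$.
It has weight-zero arcs $\rho\to(p,f(p))$ for $p\in P$ and weight-zero waiting arcs
$(v,t)\to(v,t+1)$. Each edge $uv$, taken in either direction, gives arcs $(u,t)\to(v,t+l(uv))$ with
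the weight of $uv$. The terminals are $(q,g(q))$ for $q\in Q$.

A solution in the digraph projects to a feasible $F$ of no greater weight. Conversely, given a
feasible $F$, join $\rho$ to each $p\in P$ by an edge of length $f(p)$ and take a tree of shortest
paths from $\rho$ to $Q$. Send each vertex $v\ne\rho$ of this tree to $(v,t)$, where $t\le B$ is its
distance from $\rho$. Every tree edge becomes a single arc. Together with the waiting arcs, these
form a solution of weight at most that of $F$.
\end{proof}

\section{Root-Path Hierarchies}
This section contains our only use of planarity. Lengths and edge weights play no part in it.

\begin{definition}[Root-Path Hierarchy]\label{def:hier}
A \textbf{root-path hierarchy} for a spanning tree $T$ of $G$ is a rooted tree $\mcT$ with a
\textbf{bag} $S_x\subseteq V$ at every node $x$ and a nonempty \textbf{region}
$C_y\subseteq V\setminus\{r\}$ at every non-root node $y$, such that:
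\begin{enumerate}
\item \textbf{Shallow}: every node has depth at most $L$, where the root has depth $0$.
\item \textbf{Disjoint}: distinct nodes of the same depth have disjoint regions.
\item \textbf{Few paths}: every bag is a union of at most $18$ root paths of $T$.
\item \textbf{Covering}: the bag of the root is $\{r\}$, and every vertex lies in some bag.
\item \textbf{Separated}: if $y$ is a child of $x$, then $N(C_y)\subseteq S_x$ and
$S_y\subseteq S_x\cup C_y$.
\end{enumerate}
\end{definition}

\begin{lemma}[Hierarchy Existence and Algorithm]\label{lem:hier}
For any spanning tree $T$ of $G$, a root-path hierarchy can be computed in polynomial time.
\end{lemma}
\begin{proof}
Give the root the bag $\{r\}$ and one child for each component of $G-r$, with that component as its
region. Working downwards, we maintain for each node $y$ with parent $x$ and region $C=C_y$ a set $M$
of at most $12$ vertices such that
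\begin{equation}\label{eq:inv}
N(C)\subseteq S_x\qquad\text{and}\qquad N(C)\subseteq T[M].
\end{equation}
For the children of the root, take $M=\{r\}$.

To process $y$, apply Theorem~\ref{thm:sep} twice, with the indicator functions of $C$ and of $M$ as
vertex weights. This gives a set $X$ of at most $6$ vertices such that, for $Z:=T[X]$, every component
of $G-Z$ contains at most half of $C$ and at most half of $M$. Set
\[ S_y:=T\big[N(C)\cup(C\cap Z)\big], \]
and give $y$ one child for each component of $G[C\setminus Z]$.

We check \eqref{eq:inv} for such a component $C'$. First,
$N(C')\subseteq N(C)\cup(C\cap Z)\subseteq S_y$. Next, let $K$ be the component of $G-Z$ containing
$C'$, and let $u\in N(C')\setminus Z$. Then $u\in K\cap N(C)$, so $u$ lies on the root path of some
$v\in M$. Since $Z$ is closed and misses $u$, it misses the whole tree path from $u$ down to $v$, and
so $v\in K$. Hence $N(C')\subseteq T[X\cup(M\cap K)]$, and $|X\cup(M\cap K)|\le6+6$.

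It remains to check the five properties. Regions at depth $i$ have fewer than $n/2^{i-1}$ vertices,
so $i\le L$. They are disjoint by construction, so there are at most $nL$ nodes and the running time
is polynomial. The bag $S_y$ is a nonempty closed subset of $T[M\cup X]$, hence a union of at most
$18$ root paths. Every vertex of $C$ lies in $S_y$ or in the region of a child, so the bags cover $V$.
Finally, $S_x$ is closed and the parent of a vertex of $C$ lies in $C\cup N(C)\subseteq C\cup S_x$. So
$S_x\cup C$ is a closed set containing $N(C)\cup(C\cap Z)$, and therefore it contains $S_y$.
\end{proof}

\section{Reducing the Radius of a Spanning Tree}
This section proves the key lemma.

\begin{lemma}[Radius Reduction]\label{lem:reduce}
Given a spanning tree $T$ of $G$ with radius $D$ and an integer $k\ge1$, one can compute in time
$2^{O(k)}\poly(n,h)$ a spanning tree of weight at most $w(T)+L\cdot\OPT$ and radius at most
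$h+5LD/k$.
\end{lemma}

\noindent If $D=0$ we return $T$. Otherwise, after multiplying $h$ and all lengths by $k$, we may
assume that $\delta:=D/k$ is a positive integer. Fix a root-path hierarchy $\mcT$ for $T$.

\subsection{Portals and Guesses}
The \emph{layer} of a vertex $v$ is $\lfloor d_T(r,v)/\delta\rfloor\in\{0,\dots,k\}$. The
\textbf{portal} of $v$, written $\pi(v)$, is the first vertex on the path of $T$ from $r$ to $v$ that
is in the layer of $v$. Thus
\begin{equation}\label{eq:portal}
d_T(\pi(v),v)<\delta,
\end{equation}
and a root path contains at most $k+1$ portals. Let $P_x$ be the set of portals in the bag $S_x$.
Then $|P_x|\le18(k+1)$, and $\pi(v)\in P_x$ whenever $v\in S_x$.

\begin{definition}[Guess]\label{def:guess}
A \textbf{guess} for a node $x$ is a function $g:P_x\to\{0,\dots,h+\delta\}$ whose \textbf{savings}
$d_T(r,p)-g(p)$ lie in $\{0,\delta,\dots,k\delta\}$ and are nondecreasing along every root path,
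read away from $r$.
\end{definition}

\noindent A root path with $j\le k+1$ portals admits $\binom{k+j}{j}\le2^{2k+1}$ such sequences of
savings. So each node has at most $2^{18(2k+1)}$ guesses, and we can list them path by path. The only
guess for the root of $\mcT$ is $g(r)=0$.

\subsection{From Guesses to Links}
A link is a set of edges that nearly makes a child's guess come true, provided its parent's guess is
true.

\begin{definition}[Link]\label{def:link}
Let $y$ be a child of $x$, and let $f$ and $g$ be guesses for $x$ and $y$. An \textbf{$(f,g)$-link} is
a set $F\subseteq E$ such that every $q\in P_y$ has some $p\in P_x$ with
\[ f(p)+d_{T\cup F}(p,q)\le g(q)+3\delta. \]
Let $\link_y(f,g)$ be the minimum weight of an $(f,g)$-link, or $\infty$ if there is none.
\end{definition}

\noindent To find a lightest link, apply Lemma~\ref{lem:deadline} to $f$ and $g+3\delta$ with the
weights on $T$ set to zero, and discard the edges of $T$ from the answer. This takes time
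$2^{O(k)}\poly(n,h)$.

An \emph{assignment} chooses a guess $g_x$ for every node $x$. Its \emph{cost} is the sum of
$\link_y(g_x,g_y)$ over all parent--child pairs $(x,y)$.

\begin{lemma}[Some Assignment Is Cheap]\label{lem:cheap}
There is an assignment of cost at most $L\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $Y$ be a shortest path tree of $T\cup T^*$ from $r$, and put $d^*(v):=d_Y(r,v)$. Then
$d^*(v)\le h$, and $\sigma(v):=d_T(r,v)-d^*(v)$ lies in $[0,D]$. If $u$ is the parent of $v$ in $T$,
then $d^*(v)\le d^*(u)+l(uv)$, which says that $\sigma(v)\ge\sigma(u)$. Define
\[ g^*(v):=d_T(r,v)-\delta\lfloor\sigma(v)/\delta\rfloor,\qquad\text{so that}\qquad
   d^*(v)\le g^*(v)<d^*(v)+\delta. \]
The restriction of $g^*$ to $P_x$ is then a guess for $x$, and we assign it to $x$.

For a non-root node $y$, let $F_y$ consist of the edges that join a vertex of $C_y$ to its parent in
$Y$ and are not in $T$. Then $F_y\subseteq T^*$. Nodes of the same depth have disjoint regions, hence
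disjoint sets $F_y$, so $\sum_yw(F_y)\le L\cdot\OPT$.

It remains to show that $F_y$ is a link between $y$ and its parent $x$. Let $q\in P_y$. If $q\in S_x$,
take $p=q$. Otherwise $q\in C_y$ by the separated property. Walk from $q$ towards $r$ in $Y$, and let
$u$ be the first vertex outside $C_y$. This walk lies in $T\cup F_y$ and has length $d^*(q)-d^*(u)$.
Also $u\in N(C_y)\subseteq S_x$, so $p:=\pi(u)$ is in $P_x$. By \eqref{eq:portal} we have
$d^*(p)\le d^*(u)+\delta$, and hence $g^*(p)\le d^*(u)+2\delta$. Going from $p$ to $u$ in $T$ and then
on to $q$ gives
\[ g^*(p)+d_{T\cup F_y}(p,q)\le\big(d^*(u)+2\delta\big)+\delta+\big(d^*(q)-d^*(u)\big)
   \le g^*(q)+3\delta. \qedhere \]
\end{proof}

\begin{lemma}[Every Assignment Is Short]\label{lem:short}
Take any assignment of finite cost, and let $H$ be the union of $T$ and one $(g_x,g_y)$-link for every
parent--child pair $(x,y)$. Then $d_H(r,v)\le h+5L\delta$ for all $v\in V$.
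\end{lemma}
\begin{proof}
If $x$ has depth $i$, then $d_H(r,p)\le g_x(p)+3i\delta$ for all $p\in P_x$. This holds at the root,
and Definition~\ref{def:link} carries it from a parent to its children. Any vertex $v$ lies in some
bag $S_x$, and then $\pi(v)\in P_x$. Since guesses are at most $h+\delta$, \eqref{eq:portal} gives
$d_H(r,v)\le(h+\delta)+3L\delta+\delta\le h+5L\delta$.
\end{proof}

\subsection{Choosing Guesses with Dynamic Programming}
\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
For each node $x$, from the leaves up, and each guess $f$ for $x$, compute
\[ \DP[x,f]=\sum_{y\text{ child of }x}\ \min_{g\text{ guess for }y}
   \big(\link_y(f,g)+\DP[y,g]\big). \]
The entry at the root is the minimum cost of an assignment, and tracing back recovers that assignment
and its lightest links. Let $H$ be the union of $T$ and these links, and return a shortest path tree
of $H$ from $r$. Lemma~\ref{lem:cheap} bounds its weight and Lemma~\ref{lem:short} bounds its radius.
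We compute $2^{O(k)}$ links for each of at most $nL$ nodes, so the time is $2^{O(k)}\poly(n,h)$.
\end{proof}

\section{An \texorpdfstring{$O(\log n\log\log n)$}{O(log n log log n)} Approximation with
\texorpdfstring{$1+\eps$}{1+epsilon} Length Slack}

\subsection{A Starting Tree}
The first tree comes from the algorithm of Marathe et al. We include the argument for completeness.

\begin{lemma}[Starting Tree; \cite{MRS98}]\label{lem:start}
A spanning tree of weight at most $2L\cdot\OPT$ and radius at most $2Lh$ can be computed in time
$\poly(n,h)$.
\end{lemma}
\begin{proof}
Let the price of a pair of vertices be the minimum weight of a path of length at most $2h$ between
them; Lemma~\ref{lem:deadline} with $|P|=|Q|=1$ computes it. Start with $A=V$. In each phase, find a
cheapest matching of $\lfloor|A|/2\rfloor$ pairs in $A$, buy the corresponding paths, and remove from
$A$ one vertex of each pair, never $r$. After $L$ phases $A=\{r\}$, so every vertex is within $2Lh$ of
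$r$ in the bought subgraph. Return a shortest path tree of this subgraph.

Each phase costs at most $2\cdot\OPT$. Indeed, list $A$ in depth-first order of $T^*$ and pair the
first vertex with the second, the third with the fourth, and so on. The paths of $T^*$ joining these
pairs have length at most $2h$ and use each edge at most twice.
\end{proof}

\subsection{Algorithm Description and Analysis}
We round the lengths so that $h$ becomes polynomially bounded, compute a starting tree, and reduce
its radius repeatedly.

\begin{algorithm}[H]
\caption{Repeated Radius Reduction}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input}: a planar instance $(G,w,l,r,h)$ and $\eps\in(0,1]$.
\State Set $c=\lceil4/\eps\rceil$, $k=5cL$ and $J=1+\lceil\log_2(2L)\rceil$.
\State Pass to the rounded instance with lengths $l'(e)=\lfloor cn\cdot l(e)/h\rfloor$ and bound
$h'=cn$.
\State Compute $T_0$ by Lemma~\ref{lem:start}.
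\For{$i=1,\dots,J$}
\State Compute $T_i$ by applying Lemma~\ref{lem:reduce} to $T_{i-1}$ and $k$.
\EndFor
\State \textbf{Return} $T_J$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Runtime.} We have $k=O(\log n/\eps)$ and $h'=O(n/\eps)$, so each of the $J+1$ trees takes time
$n^{O(1/\eps)}$.

\textbf{Weight.} The tree $T^*$ is feasible for the rounded instance, whose optimum is therefore at
most $\OPT$. Hence $w(T_J)\le(2+J)L\cdot\OPT=O(\log n\log\log n)\cdot\OPT$.

\textbf{Length.} Let $D_i$ be the radius of $T_i$ under $l'$. Then $D_0\le2Lh'$ and
$D_i\le h'+D_{i-1}/c$. Since $c\ge4$ and $c^{J-1}\ge2L$,
\[ D_J\le\frac{c}{c-1}\,h'+\frac{2Lh'}{c^J}\le\Big(1+\frac2c\Big)h'+\frac{h'}{c}=(c+3)n. \]
Every edge satisfies $l(e)\le\frac{h}{cn}(l'(e)+1)$, and a path has fewer than $n$ edges. So the
radius of $T_J$ under $l$ is at most
\[ \frac{h}{cn}\,(D_J+n)\le\Big(1+\frac4c\Big)h\le(1+\eps)h. \qedhere \]
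\end{proof}

\appendix
\section{A Quasipolynomial Time Variant}
With more portals a single round is enough. Taking $\eps=1/L$ below recovers the quasipolynomial-time
result of \cite{HH25}, namely ratio $O(\log n)$ with slack $1+o(1)$.

\begin{theorem}
For every $\eps\in(0,1]$, planar length-constrained MST has a $3\lceil\log_2n\rceil$-approximation
with length slack $1+\eps$ that runs in time $n^{O(\log n/\eps)}$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with $J=1$ and $k=10cL^2$. The weight is at most $3L\cdot\OPT$ and the
time is $2^{O(k)}\poly(n,h')=n^{O(\log n/\eps)}$. Finally, $D_1\le h'+5L\cdot2Lh'/k=(c+1)n$, so the
radius under $l$ is at most $(1+\eps)h$ as before.
\end{proof}

\begin{thebibliography}{HHJK26}

\bibitem[CJ26]{CJ26}
C.~Chekuri and R.~Jain.
Length-constrained network design in planar digraphs.
arXiv:2607.25811, 2026.

\bibitem[CPP19]{CPP19}
V.~Cohen-Addad, Ma.~Pilipczuk and Mi.~Pilipczuk.
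A polynomial-time approximation scheme for facility location on planar graphs.
In \emph{FOCS}, 2019. arXiv:1904.10680.

\bibitem[DW71]{DW71}
S.~E. Dreyfus and R.~A. Wagner.
The Steiner problem in graphs.
\emph{Networks}, 1(3):195--207, 1971.

\bibitem[FM23]{FM23}
Z.~Friggstad and R.~Mousavi.
An $O(\log k)$-approximation for directed Steiner tree in planar graphs.
In \emph{ICALP}, 2023.

\bibitem[GNS11]{GNS11}
J.~Guo, R.~Niedermeier and O.~Such\'y.
Parameterized complexity of arc-weighted directed Steiner problems.
\emph{SIAM Journal on Discrete Mathematics}, 25(2):583--599, 2011.

\bibitem[Has92]{Has92}
R.~Hassin.
Approximation schemes for the restricted shortest path problem.
\emph{Mathematics of Operations Research}, 17(1):36--42, 1992.

\bibitem[HH25]{HH25}
D~E. Hershkowitz and R.~Z. Huang.
Planar length-constrained minimum spanning trees.
arXiv:2510.09002, 2025.

\bibitem[HHJK26]{HHJK26}
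D~E. Hershkowitz, R.~Z. Huang, R.~Jain and M.~Korimilli.
A little length slack goes a long way in planar length-constrained network design.
arXiv:2611.17201, 2026.

\bibitem[LST+25]{LST25}
H.~Le, S.~Solomon, C.~Than, C.~D. T\'oth and T.~Zhang.
Approximate light spanners in planar graphs.
arXiv:2505.24825, 2025.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM Journal on Applied Mathematics}, 36(2):177--189, 1979.

\bibitem[MRS+98]{MRS98}
M.~V. Marathe, R.~Ravi, R.~Sundaram, S.~S. Ravi, D.~J. Rosenkrantz and H.~B. Hunt~III.
Bicriteria network design problems.
\emph{Journal of Algorithms}, 28(1):142--171, 1998.

\bibitem[Tho04]{Tho04}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{Journal of the ACM}, 51(6):993--1024, 2004.

\end{thebibliography}
\end{document}
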